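\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Rho}{\mathrm{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}
\title[Conformally Fedosov tractors]
{A short route to the conformally Fedosov tractor connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Eastwood and Slov\'ak attached a tractor connection to each conformally
Fedosov manifold and determined its curvature. We reprove their theorem by
making one change of variables and reading off one entry of the Bianchi
identity. The same variables lead quickly to their BGG complexes.
\end{abstract}
\maketitle

\section{Introduction}
A conformal structure singles out neither an affine connection nor a splitting
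of its tractor bundle. Its tractor connection is therefore written with the
help of a metric, and one must check that the choice of metric is
immaterial~\cite{BEG}. Projective geometry behaves in the same way.

A symplectic manifold with a given symplectic connection is quite different.
It too has a tractor connection~\cite{ES2}, closely related to the connection
that Cahen and Gutt induce two dimensions higher~\cite{CG}. Here no further
choices are made and there is no invariance to check.

For {\em conformally Fedosov\/} manifolds, Eastwood and Slov\'ak follow the
conformal pattern. Their main result \cite[Theorem~2]{ES} says that a certain
explicit connection is invariant, preserves a skew form, and has a specified
curvature. The proof uses an auxiliary connection, whose invariance is checked
by expansion with the aid of two transformation lemmas, then a pair of
invariant correction terms, and finally a second order identity found by
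commuting derivatives. The later treatment of the symplectic case
in~\cite{ES2} obtains the curvature by the same method.

In this article we prove that theorem without these steps. The Lee form
compensates for every change of gauge, so it can be absorbed into the
variables. The connection then reads $D_a+A_a$, with both terms visibly
invariant. One product of $3\times3$ matrices gives its curvature in the
required form, except for a single entry, and the Bianchi identity supplies
that entry. The proof occupies \S\S\ref{structures}--\ref{tractors} and
assumes only basic facts about connections. In~\S\ref{BGG} we go on to deduce
the BGG complexes of \cite[Theorem~5]{ES}, quoting only Kostant's theorem.

Several ingredients are known. The connection $D_a$ is noted in
\cite[\S5]{ES} and exploited by \v{C}ap and Sala\v{c}~\cite{CSa2}.
Gregorovi\v{c}~\cite{G} uses it, in greater generality, to split tractor
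bundles canonically. The expression $D_a+A_a$ is the formula found in
\cite{ES} for a Fedosov gauge. Recovering some components of curvature from
others by the Bianchi identity is standard in parabolic geometry~\cite{CS}.
Our contribution is the direct reduction of the general formula to $D_a+A_a$,
together with the contraction in Lemma~\ref{contraction}, which delivers both
differential curvature identities of~\cite{ES,ES2}.

\subsection{Notation and terminology}
We keep the conventions of~\cite{ES}, except that the symbol $D_a$ has other
meanings there. Indices are abstract, with round and square brackets denoting
symmetric and skew parts. The manifold $M$ has dimension $2n\geq4$. A
non-degenerate $2$-form $J_{ab}$ moves indices according to
$$J_{ac}J^{bc}=\delta_a{}^b\qquad\phi^a=J^{ab}\phi_b\qquad
\phi_b=\phi^aJ_{ab}.$$
We shall make constant use of the resulting rules
$$\phi^b\psi_b=-\phi_b\psi^b\qquad\phi^b\phi_b=0\qquad J_{ab}\phi^b=-\phi_a.$$

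\section{Conformally Fedosov manifolds}\label{structures}
Consider pairs $(J,\nabla)$, where $J_{ab}$ is a non-degenerate $2$-form and
$\nabla_a$ is a torsion-free connection, such that
\begin{equation}\label{master}\nabla_aJ_{bc}=2J_{a[b}\alpha_{c]}\end{equation}
for a closed $1$-form~$\alpha_a$, the {\em Lee form\/}. Given a positive
function~$\Omega$, put $\Upsilon_a=\nabla_a\log\Omega$ and
$$\hat J_{ab}=\Omega^2J_{ab}\qquad
\hat\nabla_a\phi_b=\nabla_a\phi_b-\Upsilon_a\phi_b-\Upsilon_b\phi_a.$$
Then $\hat\nabla_a\hat J_{bc}=\Omega^2(\nabla_aJ_{bc}+2J_{a[b}\Upsilon_{c]})$,
so $(\hat J,\hat\nabla)$ is another such pair, with
$\hat\alpha_a=\alpha_a+\Upsilon_a$. A {\em conformally Fedosov structure\/} is
a class of pairs related in this way, and a {\em gauge\/} is a member of the
class. As $\alpha_a$ is closed, there is locally a {\em Fedosov gauge\/},
meaning one with $\alpha_a=0$.

A section of $\Lambda^p[w]$ is represented in each gauge by a $p$-form, which
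is multiplied by $\Omega^w$ when the gauge is changed. Thus $J_{ab}$ has
weight~$2$. Letting $\nabla_a$ act on representatives, we have
$$\hat\nabla_a\sigma=\nabla_a\sigma+w\Upsilon_a\sigma\qquad
\hat\nabla_a\phi_b=\nabla_a\phi_b+(w-1)\Upsilon_a\phi_b-\Upsilon_b\phi_a$$
on $\Lambda^0[w]$ and~$\Lambda^1[w]$. Since
$\hat\alpha_a=\alpha_a+\Upsilon_a$, the connection $D_a$ defined by
\begin{equation}\label{D}
\nabla_a\sigma=D_a\sigma+w\alpha_a\sigma\qquad
\nabla_a\phi_b=D_a\phi_b+(w-1)\alpha_a\phi_b-\alpha_b\phi_a
\end{equation}
does not depend on the gauge. It is torsion-free, it is flat on
$\Lambda^0[w]$, and it equals $\nabla_a$ in a Fedosov gauge. Reading
(\ref{master}) in such a gauge shows that $D_aJ_{bc}=0$. Hence $D_a$ commutes
with moving indices.

\section{Curvature}\label{curvature}
Write $2D_{[a}D_{b]}X^c=R_{ab}{}^c{}_dX^d$. Because $D_a$ preserves $J_{ab}$
and is flat on densities, $R_{abcd}$ is symmetric in $cd$ and
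\begin{equation}\label{Ricci_identity}
2D_{[a}D_{b]}\phi_c=R_{abcd}\phi^d
\end{equation}
for $1$-forms of any weight. In particular $R_{ab}{}^c{}_c=0$, so the first
Bianchi identity makes the Ricci tensor $R_{ab}{}^a{}_d=J^{ac}R_{abcd}$
symmetric. We set
$$\textstyle\Phi_{bd}=\frac1{2n+2}R_{ab}{}^a{}_d\qquad
S_a=\frac1{2n+1}D^b\Phi_{ab}$$
and define $V_{abcd}$ and $Y_{abc}$ by
\begin{align}
R_{abcd}&=V_{abcd}+J_{ac}\Phi_{bd}-J_{bc}\Phi_{ad}+J_{ad}\Phi_{bc}
-J_{bd}\Phi_{ac}+2J_{ab}\Phi_{cd},\label{V}\\
Y_{abc}&=D_a\Phi_{bc}-D_b\Phi_{ac}+J_{ac}S_b-J_{bc}S_a+2J_{ab}S_c.\label{Y}
\end{align}
Equation (\ref{V}) is Vaisman's decomposition~\cite{V}. All we need to know
about $V$ and $Y$ is that
\begin{equation}\label{tracefree}
J^{ac}V_{abcd}=0\quad\mbox{and}\quad J^{ac}Y_{abc}=0.
\end{equation}
Indeed, on contraction with $J^{ac}$ the last five terms of (\ref{V}) give
$(2n-1+1-0+2)\Phi_{bd}$, which is the Ricci tensor, and the right hand side
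of (\ref{Y}) gives $(-(2n+1)-0+2n-1+2)S_b=0$.

Recall that adding an endomorphism-valued $1$-form $A_a$ to a connection $D_a$
adds
\begin{equation}\label{change}2D_{[a}A_{b]}+2A_{[a}A_{b]}\end{equation}
to its curvature. By (\ref{D}), we pass from $D_a$ to $\nabla_a$ on vector
fields by adding $X^c\mapsto\alpha_aX^c+\delta_a{}^c\alpha_dX^d$. As
$\alpha_a$ is closed, $\nabla_a$ has curvature
\begin{equation}\label{curvature_of_nabla}
R_{ab}{}^c{}_d+\delta_a{}^c(\alpha_b\alpha_d-D_b\alpha_d)
-\delta_b{}^c(\alpha_a\alpha_d-D_a\alpha_d).
\end{equation}
Let $\Rho_{ab}$ be the Ricci tensor of $\nabla_a$ divided by~$2n-1$. Taking
the trace of (\ref{curvature_of_nabla}), we find
\begin{equation}\label{Q}\textstyle
Q_{ab}\equiv\Rho_{ab}-\frac3{2n-1}\Phi_{ab}
=\Phi_{ab}-D_a\alpha_b+\alpha_a\alpha_b.
\end{equation}
Our tensors agree with those of~\cite{ES}. There $V$ and $\Phi$ are extracted
from the projective Weyl tensor of~$\nabla_a$, which by
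(\ref{curvature_of_nabla}) is the same in all gauges, and in a Fedosov gauge
they are given by~(\ref{V}).

\section{The tractor connection}\label{tractors}
We begin with the definitions from~\cite{ES}. In each gauge the {\em tractor
bundle\/} is $\T=\Lambda^0[1]\oplus\Lambda^1[1]\oplus\Lambda^0[-1]$, and the
components of a tractor $\Sigma$ in two gauges are related by
\begin{equation}\label{splitting}
\begin{bmatrix}\hat\sigma\\ \hat\mu_b\\ \hat\rho\end{bmatrix}=
\begin{bmatrix}\sigma\\ \mu_b+\Upsilon_b\sigma\\
\rho-\Upsilon^b\mu_b+\Upsilon^b\alpha_b\sigma\end{bmatrix}.
\end{equation}
It carries the skew form
\begin{equation}\label{form}
\langle\Sigma,\tilde\Sigma\rangle
=\sigma\tilde\rho+\mu^b\tilde\mu_b-\rho\tilde\sigma.
\end{equation}
With the abbreviation $Q_{ab}$ from~(\ref{Q}), the {\em tractor connection\/}
is
\begin{equation}\label{connection}
\nabla_a\begin{bmatrix}\sigma\\ \mu_b\\ \rho\end{bmatrix}=
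\begin{bmatrix}\nabla_a\sigma-\mu_a\\
\nabla_a\mu_b-J_{ab}(\rho+\alpha^c\mu_c)+Q_{ab}\sigma\\
\nabla_a\rho+Q_{ab}\mu^b-Z_a\sigma\end{bmatrix},
\end{equation}
where
$$\textstyle Z_a=\frac1{2n+1}\nabla^b\Phi_{ab}+2\alpha^b\Rho_{ab}
+\alpha^b\nabla_a\alpha_b-\frac{10n+7}{(2n+1)(2n-1)}\alpha^b\Phi_{ab}.$$

\begin{thm}[Eastwood--Slov\'ak]\label{main}
Formula \eqref{connection} defines the same connection on\/ $\T$ in every
gauge, and the skew form \eqref{form} is parallel for it. In a Fedosov gauge,
\begin{align*}
(\nabla_a\nabla_b-\nabla_b\nabla_a)
\begin{bmatrix}\sigma\\ \mu_c\\ \rho\end{bmatrix}
&=\begin{bmatrix}0\\ V_{abcd}\mu^d+Y_{abc}\sigma\\
Y_{abc}\mu^c-\frac1{2n}(\nabla^cY_{abc}-V_{abcd}\Phi^{cd})\sigma
\end{bmatrix}\\
&\quad-2J_{ab}\begin{bmatrix}\rho\\ S_c\sigma-\Phi_{cd}\mu^d\\
S_c\mu^c-\frac1{2n}(\Phi_{cd}\Phi^{cd}+\nabla^cS_c)\sigma\end{bmatrix}.
\end{align*}
\end{thm}

\begin{proof}
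{\em Invariance.} In any gauge, introduce the variables
\begin{equation}\label{variables}
m_b=\mu_b-\alpha_b\sigma\qquad r=\rho+\alpha^b\mu_b,
\end{equation}
so that $\mu_b=m_b+\alpha_b\sigma$ and $\rho=r-\alpha^bm_b$. Under
(\ref{splitting}) we have $\hat m_b=m_b$ and
$\hat r=r+(\Upsilon^b\alpha_b+\alpha^b\Upsilon_b)\sigma=r$. Thus
(\ref{splitting}) just says that $(\sigma,m_b,r)$ is independent of the gauge,
and $\T$ is canonically a direct sum. We use round brackets for these
components and let $D_a$ act on each of them. We claim that
(\ref{connection}) is
\begin{equation}\label{DplusA}
\nabla_a=D_a+A_a,\quad\mbox{where}\quad
A_a\begin{pmatrix}\sigma\\ m_b\\ r\end{pmatrix}=
\begin{pmatrix}-m_a\\ \Phi_{ab}\sigma-J_{ab}r\\
\Phi_{ab}m^b-S_a\sigma\end{pmatrix}.
\end{equation}
No gauge enters this expression, so invariance will follow.

By (\ref{D}) we have $\nabla_c\Phi_{ab}=D_c\Phi_{ab}-2\alpha_c\Phi_{ab}
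-\alpha_a\Phi_{cb}-\alpha_b\Phi_{ac}$ and
$\nabla_a\alpha_b=D_a\alpha_b-2\alpha_a\alpha_b$. Contracting, and
using~(\ref{Q}), gives
$$\nabla^b\Phi_{ab}=(2n+1)S_a-\alpha^b\Phi_{ab}\qquad
\alpha^b\nabla_a\alpha_b=\alpha^b(\Phi_{ab}-Q_{ab}).$$
Since $\frac{10n+7}{(2n+1)(2n-1)}=\frac6{2n-1}-\frac1{2n+1}$, it follows that
$$Z_a=S_a+\alpha^b(\Phi_{ab}+Q_{ab}).$$
By (\ref{D}) and~(\ref{Q}), the first row of (\ref{connection}) is now
$D_a\sigma-m_a$, the second is
\begin{multline*}
D_a(m_b+\alpha_b\sigma)-\alpha_b(m_a+\alpha_a\sigma)-J_{ab}r+Q_{ab}\sigma\\
=(D_am_b+\Phi_{ab}\sigma-J_{ab}r)+\alpha_b(D_a\sigma-m_a),
\end{multline*}
and the third is
\begin{multline*}
(D_a-\alpha_a)(r-\alpha^bm_b)+Q_{ab}m^b-(S_a+\alpha^b\Phi_{ab})\sigma\\
=(D_ar+\Phi_{ab}m^b-S_a\sigma)-\alpha^b(D_am_b+\Phi_{ab}\sigma-J_{ab}r).
\end{multline*}
These are the rows of $(D_a+A_a)\Sigma$ after inverting~(\ref{variables}),
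as claimed.

\smallskip
{\em The skew form.} When we substitute (\ref{variables}) into~(\ref{form}),
the terms containing $\alpha_b$ cancel and leave
$\sigma\tilde r+m^b\tilde m_b-r\tilde\sigma$. This is independent of the gauge
and is preserved by~$D_a$. It is preserved by $D_a+A_a$ as well, because
$$\langle A_a\Sigma,\tilde\Sigma\rangle=S_a\sigma\tilde\sigma
-\Phi_{ab}(\sigma\tilde m^b+\tilde\sigma m^b)-(m_a\tilde r+\tilde m_ar)$$
is symmetric in $\Sigma$ and~$\tilde\Sigma$.

\smallskip
{\em The curvature.} Put $N_{ab}=D_aS_b+\Phi_a{}^c\Phi_{bc}$. {From}
(\ref{DplusA}),
$$\big((D_aA_b)+A_aA_b\big)\Sigma=
\begin{pmatrix}-\Phi_{ab}\sigma-J_{ab}r\\
(D_a\Phi_{bc}+J_{ac}S_b)\sigma+(J_{bd}\Phi_{ac}-J_{ac}\Phi_{bd})m^d\\
-N_{ab}\sigma+(D_a\Phi_{bc}-J_{bc}S_a)m^c-\Phi_{ab}r\end{pmatrix}.$$
By (\ref{Ricci_identity}) and~(\ref{change}), the curvature $F_{ab}$ of
$D_a+A_a$ is twice the skew part of this in~$ab$, with $R_{abcd}m^d$ added to
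the middle row. The definitions (\ref{V}) and (\ref{Y}) turn it into
\begin{equation}\label{F}
F_{ab}\Sigma=\begin{pmatrix}-2J_{ab}r\\
(Y_{abc}-2J_{ab}S_c)\sigma+(V_{abcd}+2J_{ab}\Phi_{cd})m^d\\
-2N_{[ab]}\sigma+(Y_{abc}-2J_{ab}S_c)m^c\end{pmatrix}.
\end{equation}
In a Fedosov gauge, $D_a=\nabla_a$ on tensors and $(m_b,r)=(\mu_b,\rho)$.
Hence (\ref{F}) is the asserted formula, provided that
\begin{equation}\label{corner}
D^cY_{abc}-V_{abcd}\Phi^{cd}=4nN_{[ab]}+2J_{ab}N^c{}_c.
\end{equation}

The Bianchi identity says that $(D_eF_{ab})+A_eF_{ab}-F_{ab}A_e$ vanishes when
skewed over~$eab$. In the middle row of this endomorphism, the coefficient of
$\sigma$ is
$$D_e(Y_{abc}-2J_{ab}S_c)+2J_{ec}N_{[ab]}
-(V_{abcd}+2J_{ab}\Phi_{cd})\Phi_e{}^d,$$
that is,
$$(D_eY_{abc}-V_{abcd}\Phi_e{}^d)+2J_{ec}N_{[ab]}-2J_{ab}N_{ec}.$$
In view of~(\ref{tracefree}), Lemma~\ref{contraction} below applies and
gives~(\ref{corner}).
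\end{proof}

\begin{lemma}\label{contraction}
Let $T_{eabc}$ be skew in $ab$ with $J^{ac}T_{eabc}=0$, let $N_{ab}$ be any
tensor, and put
$$U_{eabc}=T_{eabc}+2J_{ec}N_{[ab]}-2J_{ab}N_{ec}.$$
If\/ $U_{[eab]c}=0$, then $T^c{}_{abc}=4nN_{[ab]}+2J_{ab}N^c{}_c$.
\end{lemma}
\begin{proof}
The trace $J^{ac}U_{eabc}=2N_{[eb]}-2N_{eb}$ is symmetric in~$eb$. So when we
contract $U_{eabc}=U_{aebc}-U_{beac}$ with~$J^{ce}$, the two terms on the
right cancel. The left hand side becomes
$T^c{}_{abc}-4nN_{[ab]}-2J_{ab}N^c{}_c$.
\end{proof}

Theorem~\ref{main} is now proved. The neighbouring entry of the Bianchi
identity yields its principal consequence.

\begin{cor}\label{flat}
We have $F_{ab}=2J_{ab}\Theta$ for some\/ $\Theta:\T\to\T[-2]$ precisely when
$V_{abcd}=0$.
\end{cor}
\begin{proof}
If $F_{ab}$ has this form, then (\ref{F}) gives $V_{abcd}=J_{ab}\Psi_{cd}$ for
some~$\Psi_{cd}$, and (\ref{tracefree}) forces $\Psi_{cd}=0$. For the
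converse, put $L_{ecd}=D_e\Phi_{cd}+J_{ec}S_d+J_{ed}S_c$, so that
$2L_{[ab]d}=Y_{abd}$ and $L^c{}_{cd}=0$. In the middle row of
$(D_eF_{ab})+A_eF_{ab}-F_{ab}A_e$, the coefficient of $m^d$ is
$$(D_eV_{abcd}-J_{ed}Y_{abc})-2J_{ec}L_{[ab]d}+2J_{ab}L_{ecd}.$$
Lemma~\ref{contraction}, with $-L$ in place of $N$ and the index $d$ carried
along, gives $D^cV_{abcd}+(2n+1)Y_{abd}=0$. Thus $V=0$ implies $Y=0$, and
Theorem~\ref{main} shows that $F_{ab}=2J_{ab}\Theta$ with
\begin{equation}\label{Theta}\textstyle
\Theta(\sigma,m_c,r)=\big({-r},\;\Phi_{cd}m^d-S_c\sigma,\;
\frac1{2n}N^c{}_c\,\sigma-S_cm^c\big).
\end{equation}
This proves the converse.
\end{proof}

\section{Bernstein--Gelfand--Gelfand complexes}\label{BGG}
Suppose from now on that $V_{abcd}=0$. Fix non-negative integers
$\lambda=(a_0,\dots,a_n)$ and let $\mathbb{V}$ be the irreducible
representation of $\mathrm{Sp}(2n+2,\mathbb{R})$ with these Dynkin labels, the
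last belonging to the long root. Let $E$ be the bundle that $\mathbb{V}$
associates to $\T$ and its skew form. Then $D_a$, $A_a$, and $\Theta$ act
on~$E$, and $\nabla\nabla=J\wedge\Theta$ on $E$-valued forms of any weight.

The Bianchi identity now reads $J\wedge\nabla\Theta=0$, whence
$\nabla\Theta=0$ because $n\geq2$. So the kernel and cokernel of
$\Theta:E\to E[-2]$ are bundles, on which $\nabla$ induces flat connections.
We write $\underline{\ker\Theta}$ and $\underline{\coker\Theta}$ for their
sheaves of parallel sections. It also follows that
$$C^p=(\Lambda^p\otimes E)\oplus(\Lambda^{p-1}\otimes E[-2])\qquad
\dd(\phi,\eta)=(\nabla\phi-J\wedge\eta,\;\Theta\phi-\nabla\eta)$$
is a complex. This complex, and the flat connection in the next proof, come
from \cite[Lemma~9]{ES}; see also~\cite{TZ}.

\begin{lemma}\label{cone}
The cohomology sheaves of\/ $(C^\bullet,\dd)$ are $\underline{\ker\Theta}$ for
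$p=0$, $\underline{\coker\Theta}$ for $p=1$, and zero otherwise.
\end{lemma}
\begin{proof}
On a contractible open set, take a Fedosov gauge and write $J=d\tau$. The
connection $\tilde\nabla=\nabla-\tau\otimes\Theta$ is flat and commutes
with~$\Theta$. For $u(\phi,\eta)=(\phi+\tau\wedge\eta,\eta)$ we find
$$u^{-1}\dd\,u(\phi,\eta)=(\tilde\nabla\phi,\;\Theta\phi-\tilde\nabla\eta).$$
In a $\tilde\nabla$-parallel frame, this is the mapping cone of a constant
matrix $\Theta$ acting on the $\mathbb{V}$-valued de~Rham complex. By the
Poincar\'e lemma, its cohomology is that of
$\Theta:\mathbb{V}\to\mathbb{V}$. The identifications are $\phi\mapsto\phi$
for $p=0$ and $(\phi,\eta)\mapsto\eta\bmod\im\Theta$ for $p=1$. They do not
involve~$\tau$, and $\tilde\nabla=\nabla$ on $\ker\Theta$ and $\coker\Theta$.
\end{proof}

Define the {\em degree\/} of a weighted tensor to be its number of lower
indices, less its number of upper indices, less its weight. The components
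$\sigma,m_b,r$ have degrees $-1,0,1$, so the canonical splitting grades $\T$,
$E$, and~$C^p$. The tensors $J_{ab},\Phi_{ab},S_a,N^c{}_c$ have degrees
$0,2,3,4$, and $D_a$ raises degree by~$1$. Consequently
$$\dd=\partial+\mbox{terms that raise degree},$$
where the homomorphism $\partial$ is obtained from $\dd$ by keeping only the
following parts of (\ref{DplusA}) and~(\ref{Theta}):
$$A^\circ_a(\sigma,m_b,r)=(-m_a,-J_{ab}r,0)\qquad
\Theta^\circ(\sigma,m_b,r)=(-r,0,0).$$
These satisfy $[A^\circ_a,A^\circ_b]=2J_{ab}\Theta^\circ$ and at each point
they span the Heisenberg algebra
$\mathfrak{g}_-\subset\mathfrak{sp}(2n+2,\mathbb{R})$ of elements of negative
degree. Thus the fibre of $C^p$ is
$\Lambda^p\mathfrak{g}_-^*\otimes\mathbb{V}$ and $\partial$ is the
Chevalley--Eilenberg differential. Let $H^p$ denote its cohomology bundles.

We write $(b_0|b_1,\dots,b_n)$ for the irreducible weighted tensor bundle with
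$\mathrm{Sp}(2n,\mathbb{R})$-labels $b_1,\dots,b_n$ and degree
$-(b_0+\dots+b_n)$. In \cite{BE,ES} it is drawn as a Dynkin diagram with its
first node crossed. Kostant's theorem~\cite{K}, in the conventions
of~\cite{BE}, says that $H^p$ is irreducible for $0\leq p\leq2n+1$, with
labels $w_p(\lambda+\mathbf{1})-\mathbf{1}$. Here $\mathbf{1}=(1,\dots,1)$ and
$w_p$ is the product of the first $p$ simple reflections in the word
$s_0s_1\cdots s_n\cdots s_1s_0$. Thus
\begin{align*}
H^0&=(a_0\,|\,a_1,a_2,\dots,a_n),\\
H^1&=(-a_0-2\,|\,a_0+a_1+1,a_2,\dots,a_n),\\
H^2&=(-a_0-a_1-3\,|\,a_0,a_1+a_2+1,a_3,\dots,a_n),
\end{align*}
and so on. The differences $k_p=\deg H^{p+1}-\deg H^p$ are, in order,
$$a_0+1,\;\dots,\;a_{n-1}+1,\;2a_n+2,\;a_{n-1}+1,\;\dots,\;a_0+1.$$

\begin{thm}[Eastwood--Slov\'ak]\label{BGGtheorem}
On a conformally Fedosov manifold with $V_{abcd}=0$, each $\lambda$ gives a
natural differential complex
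$$0\to H^0\to H^1\to\cdots\to H^{2n+1}\to0,$$
in which $H^p\to H^{p+1}$ has order~$k_p$. Its cohomology sheaves are
$\underline{\ker\Theta}$ at~$H^0$, $\underline{\coker\Theta}$ at~$H^1$, and
zero elsewhere.
\end{thm}
\begin{proof}
By complete reducibility, we may split $C^p=B^p\oplus H^p\oplus K^p$ into
natural graded subbundles with $B^p=\im\partial$ and
$B^p\oplus H^p=\ker\partial$. Let $\pi_B$ and $\pi_H$ be the projections. The
operator $\beta=\pi_B\dd:K^p\to B^{p+1}$ is the isomorphism $\partial$ plus
terms that raise degree. A finite Neumann series therefore inverts it, and
$\beta^{-1}$ is a differential operator.

Hence each local section of $C^p$ is uniquely $h+\kappa+\dd\kappa'$, where
$h,\kappa,\kappa'$ are sections of $H^p,K^p,K^{p-1}$. The sections with $h=0$
form a subcomplex, which is exact because $\dd$ is injective on sections
of~$K^p$. The quotient is $H^\bullet$ with differential
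$$h\longmapsto\pi_H(\dd h-\dd\beta^{-1}\pi_B\dd h),$$
and Lemma~\ref{cone} gives its cohomology.

Each derivative in this formula raises degree by one, so its order is at
most~$k_p$. Terms with $k_p$ derivatives leave no room for curvature.
Therefore the symbol of order $k_p$ is the same as on flat~$\mathbb{R}^{2n}$,
where all the operators are homogeneous with constant coefficients. If the
$p$th operator vanished there, then for $p=0$ its kernel would be
infinite-dimensional, whilst for $p\geq1$ the non-zero constant sections of
$H^{p+1}$ would be closed but not exact. Either contradicts the cohomology
just found, so the order is exactly~$k_p$.
\end{proof}

\paragraph{\bf Remarks}
Equations (\ref{F}) and (\ref{corner}) hold globally. They give the tractor
curvature even on manifolds, such as $S^1\times S^{2n-1}$, that admit no
global Fedosov gauge.

In \cite{ES,ES2}, Theorem~\ref{BGGtheorem} is reached by way of a coupled
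Rumin--Seshadri complex, and in \cite{CSa3} such complexes are obtained by
descent from contact projective geometry. Neither is needed above. The
elimination that we used is the usual BGG mechanism~\cite{CD,CSS}, and the
idea of running it on the whole of $C^\bullet$ already appears in~\cite{G}.

\end{document}
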